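\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title{Minimum Degree vs Cuthill--McKee\\ on Band Matrices and Finite Element Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case fill of the minimum degree heuristic on the three-dimensional finite element model problem. On the $n$-vertex cubic grid it is $\Theta(n^2)$, so the Cholesky factor can be dense. In two dimensions we raise the lower bound of Berman and Schnitger (1990) from $\Omega(n^{1.261})$ to $\Omega(n^{1.388})$. The factorization then takes $\Omega(n^{2.08})$ operations, asymptotically more than with a Cuthill--McKee ordering. Both bounds come from an adversarial choice among ties, and both also hold for external degree. We also construct graphs of bounded bandwidth and bounded BFS width on which minimum degree, minimum external degree, and minimum fill produce $\Theta(n^2)$ fill however ties are broken, while Cuthill--McKee produces $O(n)$.
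\end{abstract}

\section{Introduction}

A sparse symmetric matrix is reordered before it is factored so that Gaussian elimination creates few new nonzeros, or \emph{fill}. Eppstein, Goodrich, and Liu~\cite{egl} recently gave a worst-case analysis of one classical reordering heuristic, the Cuthill--McKee algorithm~\cite{cm}. They showed that on matrices of bounded bandwidth it achieves polylogarithmic bandwidth, and hence near-linear fill.

In this paper we ask the same question of the \emph{minimum degree} algorithm~\cite{markowitz,tw}, which repeatedly eliminates a vertex with the fewest neighbors. This algorithm and its variants~\cite{add,gl,liu} have largely displaced band methods in general-purpose solvers. Its running time is well understood~\cite{cff,hekp}, but little has been proved about the orderings it produces, even on regular grids. We show that it can be polynomially worse than Cuthill--McKee on three basic families of inputs, and as bad as any ordering on two of them. Table~\ref{tab} summarizes the bounds, which we discuss one family at a time.

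\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
 & & Nested dissection~\cite{george,lrt} & Cuthill--McKee & Minimum degree, worst case\\
\hline
Graphs of Section~\ref{sec:band} & fill & & $O(n)$ & $\Theta(n^2)$\\
 & work & & $O(n)$ & $\Theta(n^3)$\\
Cubic grid & fill & $O(n^{4/3})$ & $O(n^{5/3})$ & $\Theta(n^2)$\\
 & work & $O(n^2)$ & $O(n^{7/3})$ & $\Theta(n^3)$\\
Square grid & fill & $O(n\log n)$ & $O(n^{3/2})$ & $\Omega(n^{1.388})$\\
 & work & $O(n^{3/2})$ & $O(n^2)$ & $\Omega(n^{2.082})$\\
\hline
\end{tabular}
\caption{Fill and arithmetic work on $n$-vertex graphs. The last column is new.}
\label{tab}
\end{table}

\paragraph*{Band Matrices}
Cummings, Fahrbach, and Fatehpuria~\cite{cff} built gadgets, called fillers, that have size $O(m\log m)$ and force every minimum degree ordering to create $\Omega(m^2)$ fill. We remove the logarithm, and show that the failure already occurs for matrices of constant bandwidth.
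\begin{itemize}
\item There are $n$-vertex graphs of bounded bandwidth and bounded BFS width on which every minimum degree ordering has $\Theta(n^2)$ fill. The same holds for Liu's external degree rule~\cite{liu} and for the minimum fill rule (Theorem~\ref{thm:band}).
\end{itemize}

\paragraph*{Three-Dimensional Grids}
Special constructions leave open the possibility that the heuristic is always good on meshes. The usual test case is the regular grid, where the algorithm faces many ties and its output is known experimentally to be sensitive to them~\cite{cavers,gl}. We use the finite element grid, in which the corners of every unit cube form a clique. This is the 9-point stencil in two dimensions and the 27-point stencil in three. We know of no earlier worst-case analysis of the fill of minimum degree on the cubic grid.
\begin{itemize}
\item The $n$-vertex cubic grid has a minimum degree ordering with $\Theta(n^2)$ fill, and a minimum external degree ordering with $\Theta(n^2)$ fill (Theorem~\ref{thm:3d}). This is our main result.
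\item It also has orderings of both kinds with $O(n^{4/3}\log^2 n)$ fill (Theorem~\ref{thm:good}). Ties alone thus decide between nearly matching nested dissection and producing a dense factor.
\end{itemize}
For the lower bound we make the eliminated regions grow into long rods, woven through each other in three directions. Once the rods span a constant fraction of the grid, the remaining graph has no small balanced separator, and no later choice of pivots can help.

\paragraph*{Two-Dimensional Grids}
Berman and Schnitger~\cite{bs} showed that minimum degree can produce fill $\Omega(n^{\log_3 4})$ on a two-dimensional torus, where $\log_3 4\approx 1.262$. To our knowledge this bound has not been improved. We borrow their approach of using ties to steer the algorithm through a self-similar pattern.
\begin{itemize}
\item The $n$-vertex square grid has minimum degree and minimum external degree orderings with fill $\Omega(n^{2\log_2\varphi})$ and work $\Omega(n^{3\log_2\varphi})$, where $\varphi$ is the golden ratio (Theorem~\ref{thm:2d}). Since $3\log_2\varphi>2$, the work exceeds that of the band method.
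\end{itemize}

We do not know whether the two-dimensional bound is tight. Our grid lower bounds use adversarial ties, and they say nothing about random ties or about the approximate degrees used in particular codes.

\section{Preliminaries}

To \emph{eliminate} a vertex of a graph, we make its neighbors into a clique and then delete it. An ordering of the vertices defines a sequence of eliminations. Its \emph{fill} is the number of edges added. Its \emph{work} is the sum of the squares of the degrees that the vertices have when they are eliminated. Up to a constant factor and an additive $O(n)$, this is the number of operations in the Cholesky factorization.

The following terms refer to the current graph, after some eliminations. We write $N[v]$ for the closed neighborhood of $v$. Vertices $u$ and $v$ are \emph{twins} if $N[u]=N[v]$, and $[v]$ denotes the twin class of $v$. The \emph{external degree} of $v$ is $|N[v]|-|[v]|$. The \emph{deficiency} of $v$ is the number of nonadjacent pairs of its neighbors.

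\begin{definition}[Greedy orderings]
A \emph{minimum degree ordering} always eliminates a vertex of least degree. A \emph{minimum fill ordering} always eliminates a vertex of least deficiency. A \emph{minimum external degree ordering} repeatedly picks a vertex $v$ of least external degree and eliminates all of $[v]$.
\end{definition}

To treat the two degree rules together, we fix $\theta\in\{0,1\}$ and define the \emph{score} of $v$ to be
\[
s(v)=|N[v]|-\theta\,|[v]|.
\]
A \emph{greedy step} picks a vertex $v$ of least score and eliminates $[v]$. For $\theta=1$, greedy steps give a minimum external degree ordering. For $\theta=0$ they give a minimum degree ordering. Indeed, eliminating $v$ lowers no degree by more than one, while the twins of $v$ lose exactly one neighbor and remain twins of each other.

\subsection*{Some Preliminary Facts About Elimination}

\paragraph*{Cells}
Each of our graphs is given as a union of cliques, called \emph{elements}. Join two elements if they share an eliminated vertex, and call the connected classes of elements \emph{cells}. The \emph{boundary} $\partial A$ of a cell $A$ is the set of uneliminated vertices of its elements. We say that $v$ \emph{lies in} $A$ if $v\in\partial A$.

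\begin{claim}[Element model, see~\cite{gl}]
The current graph is the union of the cliques $\partial A$. In particular, $N[v]$ is the union of the boundaries of the cells in which $v$ lies.
\end{claim}

This follows by induction, since eliminating $v$ merges the cells in which it lies. Vertices that lie in the same cells are therefore twins. All of our lower bounds come from finding one cell with a large boundary.

\begin{claim}\label{claim:clique}
Suppose that an ordering of a bounded-degree graph creates a cell with $q$ boundary vertices. Then its fill is at least $\binom q2-O(q)$ and its work is at least $\sum_{i<q}i^2$.
\end{claim}

\paragraph*{BFS Width}
The \emph{BFS width} of a connected graph is the largest number of vertices at a common distance from a single vertex~\cite{egl}.

\begin{claim}\label{claim:cm}
On an $n$-vertex graph of BFS width $B$, every Cuthill--McKee ordering has fill $O(nB)$ and work $O(nB^2)$.
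\end{claim}

The ordering has bandwidth at most $2B-1$~\cite{egl}, and elimination creates no edges outside the band.

\section{Graphs of Bounded BFS Width and Quadratic Greedy Fill}
\label{sec:band}

We construct a graph $B_N$ from 81 parallel cyclic \emph{strands}, one for each edge of $K_{9,9}$. For each position $i\in\Z/N\Z$ there is a \emph{pin} $(u,i)$ for every vertex $u$ of $K_{9,9}$, and a \emph{link} $(e,i)$ for every edge $e$. The strand of $e=uv$ consists of the $N$ elements
\[
\{(u,i),\ (v,i),\ (e,i),\ (e,i+1)\}.
\]
The graph has $n=99N$ vertices and maximum degree 27. Two vertices whose positions are at cyclic distance $\delta$ are at graph distance between $\delta$ and $\delta+4$. So $B_N$ has bounded BFS width, and hence bounded bandwidth.

We will show that the greedy rules keep eliminating links, so that the pins accumulate on the boundaries of longer and longer cells.

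\begin{theorem}[Lower bound for band matrices]\label{thm:band}
For $N\ge5$, every minimum degree, minimum external degree, or minimum fill ordering of $B_N$ creates a cell with at least $N/2$ boundary vertices. It therefore has fill $\Theta(n^2)$ and work $\Theta(n^3)$.
\end{theorem}

\begin{proof}
Suppose that only links have been eliminated so far. Each cell is then an interval of one strand, and we call its number of elements its \emph{length}. A cell of length $a$ has $2a$ pins and two links on its boundary. Suppose also that all lengths are less than $N/4$, so that each strand has at least five cells. We show that the next step eliminates a single link. The theorem follows, because the process must then reach a cell of length at least $N/4$ with all pins still present.

\textbf{Links:}
Consider a link between cells of lengths $b$ and $c$. It is the only common neighbor of the links at the far ends of these two cells, so it has no other twin. Its degree and external degree are both $2(b+c)+2$. Its neighbors form two cliques, of sizes $2b+1$ and $2c+1$. An edge between these cliques must join two pins $(u,i)$ and $(u,i')$ with the same $u$, and there are $2bc$ such pairs. Its deficiency is therefore between
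\[
2bc+2b+2c+1\qquad\text{and}\qquad(2b+1)(2c+1).
\]
Now let $a,b,c,a'$ be the lengths of four consecutive cells, and suppose that the rule chooses the middle link. Comparing it with the two neighboring links gives
\begin{equation}\label{eq:local}
c\le\lambda a\qquad\text{and}\qquad b\le\lambda a',
\end{equation}
with $\lambda=1$ for the degree rules. For minimum fill the comparison gives $c(b+1)\le a(2b+1)$ and its mirror image, so \eqref{eq:local} holds with $\lambda=2$.

\textbf{Balance:}
We claim that adjacent cells, of lengths $a$ and $b$, satisfy $b\le(\lambda^2+2\lambda)a$. Say that the first is on the left. The link between them has never been eliminated. So the right cell grew from one element by absorbing, in turn, right neighbors of some lengths $c_1,\dots,c_t$. The left cell has never been longer than $a$, so \eqref{eq:local} gives $c_i\le\lambda a$ for every $i$. This proves the claim if $t\le1$.

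Otherwise, let $b'$ be the length of the right cell just before it absorbed its $(t-1)$st neighbor. By \eqref{eq:local}, the cell beyond that neighbor had length at least $b'/\lambda$ at that time. That cell is contained in the $t$th neighbor, so $b'\le\lambda c_t\le\lambda^2a$. Hence $b=b'+c_{t-1}+c_t\le(\lambda^2+2\lambda)a$.

\textbf{Pins:}
A pin $(u,i)$ lies in nine cells. Let $a$ be the least of their lengths. The cell on strand $uv$ gives the pin at least $a+2$ neighbors that are either links of this strand or pins of the form $(v,i')$. These nine groups of neighbors are disjoint. There are no edges between different groups, because $K_{9,9}$ has no triangles. In particular, no member of a group is a twin of $(u,i)$. So the pin has degree and external degree at least $9(a+2)$, and deficiency at least $36(a+2)^2$.

Compare it with a link at one end of the cell of length $a$. Under the degree rules, balance shows that this link has degree at most $8a+2<9(a+2)$. Under minimum fill, it has deficiency at most $(2a+1)(16a+1)<36(a+2)^2$. So no pin is chosen.
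\end{proof}

\section{From Infinite Grids to Finite Grids}
\label{sec:boundary}

For $d\in\{2,3\}$, let $G_d(k)$ be the graph on $\{0,\dots,k-1\}^d$ whose elements are the vertex sets of the unit cubes. It has $n=k^d$ vertices. Distances and diameters are measured in the $\ell_\infty$ norm, and the \emph{depth} of a vertex is its distance from the outer surface of the grid.

We will design patterns of eliminations on the infinite grid $\Z^d$. In a finite grid, vertices near the surface have smaller scores, and they force steps that the pattern does not foresee. In this section we show that the resulting damage stays near the surface.

A \emph{state} of $\Z^d$ is a set of eliminated vertices for which all cells are finite.

\begin{definition}[Schedule]
A \emph{schedule} consists of states $S_0=\emptyset,S_1,S_2,\dots$ and numbers $D_0\le D_1\le\cdots$. In \emph{round} $j$, the state $S_{j+1}$ is obtained from $S_j$ by eliminating a family of \emph{planned} twin classes, no two of which touch the same cell. In every \emph{intermediate state}, obtained from $S_j$ by eliminating any subfamily of these classes, we require the following.
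\begin{itemize}
\item[(S1)] Twins lie in the same cells.
\item[(S2)] Every vertex has score at least $D_j$, and the remaining planned vertices have score exactly $D_j$.
\end{itemize}
The schedule is \emph{tame} if the cells in round $j$ have diameter at most $R_j=R_0\gamma^j$, for constants $R_0$ and $\gamma>1$, and one of the following holds for all $j$.
\begin{itemize}
\item[(T1)] $D_j=O(R_j)$.
\item[(T2)] Each cell of $S_j$ has $\Omega(R_j^d)$ elements, and two cells of $S_j$ that share a facet of an element share $\Omega(D_j)$ vertices.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:boundary}
For every tame schedule there is a constant $C$ with the following property. Let $k$ be large, and let $J$ be the largest index with $CR_J\le k/4$. Then $G_d(k)$ has a sequence of greedy steps, divided into rounds $0,\dots,J-1$, such that:
\begin{itemize}
\item[(a)] for each $j\le J$, after the first $j$ rounds, every element containing a vertex of depth greater than $CR_j$ belongs to the same cell as in $S_j$, and this cell has the same boundary as in $S_j$;
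\item[(b)] every vertex eliminated in round $j$ has degree less than $2^dD_j$ at that time.
\end{itemize}
\end{lemma}

\begin{proof}
We label each cell of the finite grid \emph{good} or \emph{bad}. At first, the bad cells are the elements that touch the outer surface. During round $j$, each good cell will be a cell, with the same boundary, of the intermediate state of $\Z^d$ defined by the planned classes eliminated so far.

\textbf{The steps:}
Call a remaining planned vertex \emph{available} if it lies only in good cells. It then has the same neighborhood as in the intermediate state, and by (S1) its planned class still consists of twins. So its score is at most $D_j$. As long as there is an available vertex, we take a greedy step, choosing an available vertex if one has least score.

Let $v$ be the chosen vertex. If some member of $[v]$ lies in a bad cell, we label the new cell bad. Otherwise, all members of $[v]$ have the same neighborhoods as in the intermediate state, so they are twins there as well. By (S2), $s(v)\ge D_j$. Hence $v$ was an available vertex and $[v]$ is exactly its planned class. In this case we label the new cell good.

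When no vertex is available, we end the round and relabel as bad every good cell whose planned merge did not take place. Each such cell touches a cell that was already bad. All remaining good cells are cells of $S_{j+1}$.

Each step creates a cell with at most $D_j$ boundary vertices, and each vertex lies in at most $2^d$ cells. So $|N[v]|\le2^dD_j$, which proves (b). It also shows that, if we eliminate $[v]$ one vertex at a time, every cell $K$ that appears satisfies
\begin{equation}\label{eq:small}
|\partial K|\le2^dD_j .
\end{equation}

Let $w_j$ be the greatest depth reached by a bad cell at the start of round $j$. We show that $w_{j+1}\le w_j+O(R_j)$, with a constant that does not depend on $C$. Since $R_j$ grows geometrically, induction then gives $w_j\le CR_j$ for large enough $C$, which is (a). Until the relabeling, every bad cell contains a cell that was bad at the start of the round. The relabeling adds at most $R_j$ to the depth. So it suffices to bound how far a single cell can reach.

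\textbf{Case (T1):}
Suppose that a cell $K$ has diameter $\delta<k-1$. Then $\delta+1$ parallel coordinate hyperplanes of the grid meet $K$ without being contained in it. Each contains a vertex of $K$ with a grid neighbor outside $K$, and such a vertex is uneliminated. So $\delta<|\partial K|\le2^dD_j$. One elimination at most doubles the largest diameter, and $2^{d+1}D_j<k-1$ when $C$ is large. By induction, all cells have diameter less than $2^dD_j=O(R_j)$, as required.

\textbf{Case (T2):}
Let $Q$ be the cube formed by the elements whose vertices all have depth greater than $w_j$. Its side is at least $k/3$. Call a cell of $S_j$ \emph{deep} if it contains an element of $Q$. All deep cells are present at the start of the round. We claim that, for a suitable constant $T$, no cell contains more than $T$ deep cells during the round. As cells are connected, a bad cell then reaches depth at most $w_j+O(TR_j)$.

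Let $K$ be the first cell to contain $m>T$ deep cells, so that $m\le2^dT$. Pick an element of $Q$ in each of them. A cube of side $3R_j$ meets $O(1)$ cells of $S_j$. So in some coordinate, $\Omega(m^{1/d})$ of the picked elements are pairwise more than $3R_j$ apart. Through each of these, take the row of elements that crosses $Q$ in a fixed different coordinate direction.

When $C$ is large, each row meets more than $2^dT$ deep cells, so it is not contained in $K$. It therefore has two consecutive elements, one in $K$ and one outside. Their cells in $S_j$ share $\Omega(D_j)$ vertices, all of which belong to $\partial K$. Different rows give disjoint sets of vertices. Hence $|\partial K|=\Omega(m^{1/d}D_j)$, which contradicts \eqref{eq:small} when $T$ is large.
\end{proof}

All of our schedules begin the same way. Tile space by cubes of side two with even corners, called \emph{blocks}. The vertices of $\Z^d$ are the centers of the faces, of all dimensions, of this tiling. So a vertex is determined by the set of blocks that contain it. Round 0 eliminates the center of every block.

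\begin{lemma}\label{lem:start}
Round 0 satisfies (S1) and (S2), with $D_0=3^d-\theta$. In any later state, call two cells \emph{neighbors} if they share a facet of a block. Then (S1) holds provided that, for each cell, no vertex lies in all of its neighbors.
\end{lemma}

\begin{proof}
In round 0, let $u$ and $v$ be twins and let $A$ be a block containing $v$. If the center of $A$ is uneliminated, it belongs to $N[v]=N[u]$, so $A$ contains $u$. Otherwise $N[u]$ includes the centers of two opposite facets of $A$, and again $A$ contains $u$. By symmetry $u=v$.

A vertex has $|N[v]|=3^d$ if none of its blocks has lost its center. Otherwise $N[v]$ contains the $3^d-1$ surface vertices of one block and at least one more vertex from another. This proves the first statement.

For the second, suppose that $u$ is a twin of $v\in\partial A$ and that $u\notin\partial A$. The center of a block facet on the surface of $A$ lies only in $A$ and in the neighbor across it. Since $u$ is adjacent to all these centers, it lies in every neighbor of $A$.
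\end{proof}

\section{Quadratic Fill on the Cubic Grid}
\label{sec:3d}

Our construction starts from the classical packing of square rods in three perpendicular directions~\cite{oa}. This packing leaves a quarter of space unfilled, and the greedy rule does not allow the unfilled blocks to stay on their own. We attach them to half of the rods in one direction. These rods then have larger contacts with their neighbors, which would attract unwanted merges. We prevent this by keeping the sizes of the two kinds of cells out of step.

\textbf{The rods.}
Index the blocks by $(x,y,z)\in\Z^3$. In this section, faces, edges, and corners are those of the blocks. Define three families of straight lines of blocks:
\[
x\text{-lines: } y\text{ even},\ z\text{ odd};\qquad
y\text{-lines: } z\text{ even},\ x\text{ odd};\qquad
z\text{-lines: } x\text{ even},\ y\text{ odd}.
\]
No block belongs to two lines. The remaining blocks, whose three coordinates have equal parity, are \emph{studs}.

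A \emph{studded rod} is an $x$-line with $y+z\equiv1\pmod4$, together with all studs that share a face with it. Each stud lies between two $x$-lines and belongs to exactly one studded rod. A studded rod is a sequence of \emph{slices}, one for each $x$. A slice is a straight row of three blocks, pointing in the $z$-direction for even $x$ and in the $y$-direction for odd $x$. All other lines are \emph{plain rods}.

The following facts can be read off from the eight parity classes.
\begin{itemize}
\item[(F1)] Each edge touches one stud and two lines of different directions, and the stud shares a face with both lines. Each corner touches two studs and three lines of different directions. In particular, every edge and every corner touches both a studded rod and a plain rod, and different studded rods meet only at corners.
\item[(F2)] Two plain rods are disjoint or meet in one face. Consecutive slices of a studded rod meet in one face.
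\item[(F3)] A studded rod and a $y$- or $z$-line are disjoint or meet in five faces. These are the face between the two lines and four stud faces, one along each of its edges. They contain $9+4\cdot6=33$ vertices. By (F1), only nine of these vertices avoid all other rods: the five face centers and the four edge midpoints of the first face.
\item[(F4)] A studded rod meets a plain $x$-line in at most one stud face in every second slice, and nowhere else.
\end{itemize}

\textbf{The schedule.}
After round 0, we name the rounds by the numbers
\[
M=2,\,3,\,4,\,6,\,8,\,12,\,16,\,24,\,\dots
\]
In round $M$, each planned class is the center of one face, and eliminating it joins two cells into a cell of $M$ blocks.

Round 2 pairs consecutive blocks of each plain rod, and joins the middle block of each slice to one of its studs. Round 3 adds the other stud. After that, a round $M=2^i$ joins consecutive plain cells in pairs, and a round $M=3\cdot2^i$ joins consecutive studded cells in pairs. Along each rod, the cells correspond to the standard dyadic intervals of its coordinate.

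\begin{lemma}\label{lem:rods}
This is a tame schedule, in which the planned vertices of round $M$ have score $16M+11-\theta$.
\end{lemma}

\begin{proof}
Write $|A|$ for the number of blocks of a cell $A$. A single block has 26 boundary vertices. Every cell can be built by adding blocks that each meet the previous ones in exactly one face, and each addition contributes $26-9-1=16$. So
\[
|\partial A|=16|A|+10 .
\]

Every cell has two disjoint neighbors. For a plain cell, take the previous and next cells of its rod. For a lone stud, take the two cells next to it in the $x$-direction. For any other cell, take the previous and next cells along its $x$-line. So (S1) holds by Lemma~\ref{lem:start}.

By (F1), every uneliminated vertex lies in at least two cells. Let $\alpha(A,B)=|\partial A\cap\partial B|$, and let $\beta(A,B)$ count the vertices that lie in $A$ and $B$ only. If $v$ lies in exactly these two cells, then they are neighbors, $\beta\ge1$, and
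\[
s(v)=16(|A|+|B|)+20-\alpha-\theta\beta .
\]
A planned pair has $\alpha=9$ and $\beta=1$, which gives the stated score. For any other pair it is enough to show that
\begin{equation}\label{eq:two}
\alpha(A,B)+\beta(A,B)\le16\bigl(|A|+|B|-M\bigr)+10 .
\end{equation}
If $v$ lies in three cells $A,B,C$, and possibly others, then $[v]\subseteq\partial A\cap\partial B\cap\partial C$. Inclusion--exclusion gives
\begin{equation}\label{eq:three}
s(v)\ge16(|A|+|B|+|C|)+30-\alpha(A,B)-\alpha(A,C)-\alpha(B,C),
\end{equation}
and it is enough to choose the three cells so that the right side is at least $16M+11$.

\textbf{Rounds 2 and 3:}
All cells are straight rows of blocks. Two neighbors meet in a $1\times t$ rectangle with $t\le\min(|A|,|B|)$, so $\alpha=6t+3$ and $\beta=2t-1$. Then \eqref{eq:two} reads $t-1\le2(|A|+|B|-M)$. For $t\ge2$ this holds because $|A|+|B|\ge2t$. For $t=1$ it holds because in round 3 the only single blocks are studs, and no two studs share a face.

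For three cells with $a\le b\le c$ blocks, the three values of $\alpha$ sum to at most $12a+6b+9$. So \eqref{eq:three} gives $s(v)\ge4a+10b+16c+21\ge51$, which suffices in round 2. In round 3 we can choose the cells so that $c\ge2$, and then $s(v)\ge67$.

\textbf{Later rounds, two cells:}
If $M=2^i$, plain cells have $M/2$ or $M$ blocks and studded cells have $3M/4$. If $M=3\cdot2^i$, studded cells have $M/2$ or $M$ blocks and plain cells have $2M/3$. So two cells of the same kind have at least $M$ blocks in total. If they are neighbors, then $\alpha=9$ and $\beta=1$ by (F1) and (F2), and \eqref{eq:two} holds.

Now let $A$ be a studded cell with $\ell$ slices and let $B$ be a plain cell. The sizes just listed give
\begin{equation}\label{eq:offset}
|A|+|B|-M\ge\ell .
\end{equation}
We also have
\begin{equation}\label{eq:contact}
\alpha(A,B)\le12\ell+9\qquad\text{and}\qquad\alpha(A,B)+\beta(A,B)\le16\ell+10 .
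\end{equation}
For $\ell=1$ both cells are straight rows, so $\alpha\le21$ and $\beta\le5$. For $\ell\ge2$, either (F3) gives $\alpha\le33$ and $\beta\le9$, or (F4) gives $\alpha\le9\lceil\ell/2\rceil$ and $\beta\le\lceil\ell/2\rceil$. Together, \eqref{eq:offset} and \eqref{eq:contact} give \eqref{eq:two}.

\textbf{Later rounds, three or more cells:}
Here $v$ is a corner or an edge midpoint, so it lies in cells of both kinds. If it lies in two plain cells, take these and a studded cell, with $\ell$ slices. Then \eqref{eq:three} and \eqref{eq:contact} give
\[
s(v)\ge16(M+3\ell)+30-9-2(12\ell+9)=16M+24\ell+3 .
\]
Otherwise $v$ is an edge midpoint, and by (F1) it lies in one plain cell and in two consecutive cells of one studded rod. Let these have $\ell\le\ell'$ slices. By \eqref{eq:offset}, the three cells have at least $M+\ell+3\ell'\ge M+2(\ell+\ell')$ blocks. So
\[
s(v)\ge16M+32(\ell+\ell')+30-9-12(\ell+\ell')-18=16M+20(\ell+\ell')+3 .
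\]
Both bounds exceed $16M+11$, which completes the proof of (S2).

Finally, the diameters and the planned scores are both $O(M)$, and $M$ doubles every two rounds. So (T1) holds with $\gamma=\sqrt2$.
\end{proof}

\begin{theorem}[Lower bound for the cubic grid]\label{thm:3d}
The grid $G_3(k)$, with $n=k^3$ vertices, has a minimum degree ordering and a minimum external degree ordering that each have fill $\Theta(n^2)$ and work $\Theta(n^3)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:boundary} to the schedule of Lemma~\ref{lem:rods}. After the last round, the middle of the grid contains a dyadic cube of $L\times L\times L$ blocks, with $L=\Theta(k)$, in which the part of each plain rod is exactly one cell. We show that every way of continuing creates a cell with $\Omega(L^3)$ boundary vertices. In particular, this holds if we continue with greedy steps.

Let $m=L/4$. The $x$-lines with $y\equiv0$ and $z\equiv3\pmod4$ are plain, and they form an $m\times m$ array in this cube. Call their cells \emph{marked}. The $m$ marked cells with a given $z$ form a \emph{row}. Each of them shares a face with each of the $2m$ $y$-lines at height $z-1$. Likewise, the $m$ marked cells with a given $y$ form a \emph{column}, and each shares a face with each of the $2m$ $z$-lines at $y+1$.

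One elimination merges at most eight cells, and eventually all cells are merged. So at some time there is a cell $K$ whose set $X$ of marked cells satisfies
\[
m^2/16\le|X|\le m^2/2 .
\]
Suppose that a row or column has $a$ members in $X$. Each of its $2m$ crossing lines is, within the cube, either inside or outside $K$. In both cases at least $\min(a,m-a)\ge a(m-a)/m$ of its $m$ contact faces have $K$ on exactly one side. The centers of these faces lie in $\partial K$, and they are all distinct. Summing over rows and columns,
\[
|\partial K|\ge2\sum a(m-a).
\]

The sum counts the pairs in a common row or column with one member in $X$ and the other outside. Any $p\in X$ can be joined to any marked $q\notin X$ by a move along a row followed by a move along a column. One of these moves leaves $X$, and each such move is used by at most $m$ pairs $(p,q)$. Hence
\[
|\partial K|\ge\frac{2|X|\,(m^2-|X|)}{m}\ge\frac{m^3}{16}=\Omega(n).
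\]
Claim~\ref{claim:clique} gives the lower bounds. The upper bounds hold for every ordering.
\end{proof}

\section{Superquadratic Work on the Square Grid}
\label{sec:2d}

Cells cannot cross in the plane. Instead, we keep all perimeters equal and make them grow quickly. Let
\[
\Lambda=\{(x,y)\in\Z^2: x\equiv y\!\!\pmod 2\}.
\]
For $a\ge b$, a \emph{honeycomb of type $(a,b)$} is a tiling by simple polygons $H(x,y)$, indexed by $\Lambda$, with the combinatorial structure of the hexagonal tiling. Tiles whose indices differ by $(\pm1,\pm1)$ share an arc of length $a$, and tiles whose indices differ by $(0,\pm2)$ share an arc of length $b$. All vertices interior to a tile are eliminated, so each tile is a cell with $4a+2b$ boundary vertices.

\textbf{The schedule.}
Round 1 joins the blocks in pairs to form a brick wall: $H(x,y)$ consists of the blocks in row $x$ and columns $y$ and $y+1$. This is a honeycomb of type $(2,2)$.

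Each later round joins the tiles in a herringbone pattern. For $(u,v)\in\Lambda$, the new tile $H'(u,v)$ is the union of the two old tiles with indices in
\[
\Lambda\cap\bigl(\{v,v+1\}\times\{2u,2u+1\}\bigr).
\]
These boxes partition $\Z^2$. The two old tiles share an arc of length $a$, whose interior vertices form the planned class.

\begin{lemma}\label{lem:herringbone}
A herringbone round turns a honeycomb of type $(a,b)$ into one of type $(a+b,a)$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are even, so that $H'(u,v)=H(v,2u)\cup H(v+1,2u+1)$. The odd case is its mirror image. The contacts with new tiles whose first index is at least $u$ are as follows.
\begin{itemize}
\item $H'(u,v+2)$ is met only where $H(v+1,2u+1)$ meets $H(v+2,2u)$, in an arc of length $a$. The same holds for $H'(u,v-2)$ by translation.
\item $H'(u+1,v+1)=H(v+2,2u+2)\cup H(v+1,2u+3)$ is met only by $H(v+1,2u+1)$, which touches both of its halves.
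\item $H'(u+1,v-1)=H(v,2u+2)\cup H(v-1,2u+3)$ is met only in $H(v,2u+2)$, which touches both halves of $H'(u,v)$.
\end{itemize}
Three mutually adjacent old tiles meet at a vertex, along arcs of lengths $a$, $a$, and $b$. So each of the last two contacts is a single arc of length $a+b$.
\end{proof}

\begin{lemma}\label{lem:2dschedule}
This is a tame schedule.
\end{lemma}

\begin{proof}
Consider an intermediate state after round 0. The cells are simple polygons, and any two meet in at most one arc or point. Each cell has at least four neighbors. In round 1, each cell has two disjoint neighbors. In later rounds, each vertex lies in at most three cells. In both cases Lemma~\ref{lem:start} gives (S1).

A vertex interior to an arc of length $\ell$ between cells $A$ and $B$ has score
\[
|\partial A|+|\partial B|-(\ell+1)-\theta(\ell-1).
\]
In round 1, all arcs have length two, and the planned pairs have the smallest perimeters. In a later round, the planned arcs are the longest ones between unmerged tiles. If $A$ or $B$ has already been merged, the sum of the perimeters is larger by at least $2a+2b$, while $\ell\le a+b$. So the score is larger.

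A vertex in three or more cells is the common endpoint of two arcs of some cell. A twin would have to be the other endpoint of both, which would leave that cell with only two neighbors. So the vertex has no other twin, and its score is at least that of an interior vertex of either arc. This proves (S2).

Two herringbone rounds form the tile with index $(u,v)$ from tiles with indices in $2(u,v)+[0,3]^2$. By induction, the cells of $S_j$ have diameter $O(2^{j/2})$. They have $\Theta(2^j)$ elements, and $b\ge a/2$ throughout. So (T2) holds with $\gamma=\sqrt2$.
\end{proof}

\begin{theorem}[Lower bound for the square grid]\label{thm:2d}
Let $\varphi=(1+\sqrt5)/2$. The grid $G_2(k)$, with $n=k^2$ vertices, has a minimum degree ordering and a minimum external degree ordering that each have fill $\Omega(n^{2\log_2\varphi})$ and work $\Omega(n^{3\log_2\varphi})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:herringbone}, the arc lengths are twice the Fibonacci numbers. So the cells of $S_j$ have $\Theta(\varphi^j)$ boundary vertices. By Lemmas~\ref{lem:boundary} and~\ref{lem:2dschedule}, greedy steps on $G_2(k)$ can create a cell of $S_J$, where $2^J=\Theta(n)$. Now apply Claim~\ref{claim:clique}.
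\end{proof}

The same bounds hold for minimum degree on the five-point $k\times k$ torus when $k$ is a power of two. First eliminate one color class of the checkerboard. Each of these vertices has the minimum degree, four, at its turn. What remains is a nine-point grid, rotated by $45^\circ$. The first $j$ rounds of the schedule are periodic, with a period that is a power of two and is $O(2^{j/2})$. They can therefore be carried out on the torus until $2^j=\Theta(n)$.

\section{Applications}

\subsection{Numerical Linear Algebra}

Ties are often broken using the input numbering. If we number the vertices according to one of our orderings, then the rule that prefers the smallest index reproduces that ordering. The BFS layers of $G_d(k)$ lie on $\ell_\infty$ spheres, so its BFS width is $O(k^{d-1})$. Combining Claim~\ref{claim:cm} with Theorems~\ref{thm:band}, \ref{thm:3d}, and~\ref{thm:2d} gives the following.

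\begin{corollary}
Run minimum degree or minimum external degree with ties broken by smallest index. For a suitable input numbering, its work exceeds that of every Cuthill--McKee ordering by a factor of $\Omega(n^{0.08})$ on $G_2(k)$, and by a factor of $\Omega(n^{2/3})$ on $G_3(k)$. On $B_N$ the factor is $\Omega(n^2)$ for every input numbering.
\end{corollary}

\subsection{Tie-Breaking}

Lemma~\ref{lem:boundary} also lets the algorithm imitate nested dissection away from the surface of the grid.

\begin{theorem}\label{thm:good}
For $d\in\{2,3\}$, the grid $G_d(k)$ has a minimum degree ordering and a minimum external degree ordering that each have fill $O(k^{2d-2}\log^2k)$.
\end{theorem}

\begin{proof}
After round 0, let the cells be congruent boxes in a regular array. In each round, double a shortest side by joining the boxes in aligned pairs across their largest facets. Let $f$ be the number of interior vertices of such a facet. Neighbors across opposite facets of a cell are disjoint, so (S1) holds.

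For (S2), suppose first that $v$ lies only in unmerged boxes. Then $N[v]$ contains the boundaries of two neighboring boxes, and $|[v]|\le f$. So its score is at least the planned one.

Suppose instead that $v$ lies in a merged box $A$ and in another cell $B$. The planned score equals $|\partial A|+(1-\theta)f$. The set $\partial A\cap\partial B$ contains $[v]$ and lies in one facet of $B$. The opposite facet shows that $|\partial B\setminus\partial A|\ge|[v]|$. Also, one of the two facets of $B$ perpendicular to the doubling direction has all $f$ of its interior vertices outside $\partial A$. These two facts give (S2) for $\theta=1$ and $\theta=0$, respectively. The schedule satisfies (T2), with $\gamma=2^{1/d}$ and $D_j=\Theta(R_j^{d-1})$.

Apply Lemma~\ref{lem:boundary}. By (a), after $i$ rounds only $O(k^{d-1})$ vertices remain at depths between $CR_i$ and $CR_{i+1}$. So at the start of round $j$, the number of remaining vertices is
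\[
O\bigl(k^d/R_j+k^{d-1}\log k\bigr).
\]
By (b), each vertex eliminated in that round has degree $O(R_j^{d-1})$. Summed over all rounds, these degrees total $O(k^{2d-2}\log k)$. After the last round, $O(k^{d-1}\log k)$ vertices remain, and their degrees at elimination total $O(k^{2d-2}\log^2k)$. The fill is at most the sum of all these degrees.
\end{proof}

\subsection{Tree Decompositions}

An ordering defines a tree decomposition whose width is the largest degree at elimination. Minimum degree and minimum fill are standard heuristics for finding decompositions of small width; see, e.g.,~\cite{bk,wunderlich}. Treewidth is at most bandwidth, so Theorem~\ref{thm:band} determines their worst-case ratio.

\begin{corollary}
The minimum degree and minimum fill heuristics for treewidth have approximation ratio $\Theta(n)$ under every tie-breaking rule, even on graphs of bounded degree and bounded BFS width.
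\end{corollary}

\end{document}
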